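# Counting the equilibria of the Trail of Lost Pennies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Trail of Lost Pennies is a tug-of-war on $\mathbb Z$ in which the players pay for their own stakes. Hammond proved that it has a time-invariant Nash equilibrium exactly when the ratio $x$ of the two prizes lies in an interval $[\lambda,\lambda^{-1}]$, where $\lambda\le 0.999904$. He made three conjectures, and we prove all of them. First, $|\lambda-0.9999032|<10^{-8}$. Second, up to translation there are exactly two such equilibria for $x$ inside the interval, and one at each endpoint. Third, the game with equal prizes on a trail of length $\ell$ has exactly $\max\{2\ell-9,1\}$ of them. We also show that a relative difference of $10^{-4}$ in the prizes forces uniqueness on every finite trail, and that genuinely time-dependent equilibria exist on $\mathbb Z$ for every $x\in[\lambda,\lambda^{-1}]$.

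## 1. Introduction

Maxine wants a counter on $\mathbb Z$ to travel to $+\infty$, and Mina wants it to travel to $-\infty$. At each turn both forfeit a stake, and each wins the move with probability proportional to her stake. Victory is worth $1$ to Maxine and $x$ to Mina.

Hammond [H] introduced this game and identified its time-invariant equilibria with the solutions of $\mathcal M(z)=x$, where $\mathcal M$ is an explicit function called the Mina margin map. He proved that the range of $\mathcal M$ is an interval $[\lambda,\lambda^{-1}]$ with $\lambda\le0.999904$. The lower bound on $\lambda$, and the number of equilibria on $\mathbb Z$ and on finite intervals, were left as conjectures supported by numerics. Our aim is to settle them.

### 1.1. Rough guide to the method

The difficulty is that $\mathcal M$ is a ratio of infinite series that agree to four decimal places, so estimating the terms separately does not reveal its shape.

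We find a coordinate in which $\log\mathcal M$ is odd and periodic. We then continue $\mathcal M$ into the complex plane, where rough bounds show that the Fourier modes beyond the fifth are negligible. Five evaluations determine the remaining modes. The outcome is that $\log\mathcal M$ is a sine wave up to a small $C^2$ error. On a finite trail, this wave competes with two monotone boundary terms, and we count the crossings. Finally, the exact count on $\mathbb Z$ feeds a fixed point index argument that yields time-dependent equilibria.

### 1.2. Earlier work, in economics and mathematics

Harris and Vickers [HV] introduced tug-of-war as a model of a patent race, and reported numerical signs of asymmetric equilibria. Existence and uniqueness of the *symmetric* equilibrium on a finite trail are known for broad classes of contest rules; see [H, Section 1.2] and, recently, [DFLW]. Our counts include the asymmetric equilibria.

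Hammond [H2] extended the explicit solution in [H] to a two-parameter family of games and its diffusion limit. To our knowledge, the three conjectures have remained open. A footnote in [H, Section 5.3] announces work of Neo Lee and Adam Ousterovitch towards the bound $\lambda\ge0.999902$; we are not aware that it has appeared.

Our coordinate is built from the classical Böttcher function of a superattracting fixed point. Nearly constant periodic functions that arise from iteration, and their study by analytic continuation, are familiar in the theory of branching processes [BB, CG]. We borrow that point of view.

## 2. Main results

### 2.1. The game and its equilibria

A strategy assigns a non-negative stake to each pair consisting of a site and a turn number. It is *time-invariant* if the stake depends only on the site. When Maxine stakes $a$ and Mina stakes $b$, the counter steps right with probability $a/(a+b)$ and otherwise left; here $0/0=1/2$.

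In the game $\mathrm{Standard}(x)$, $x>0$, the terminal payments to Maxine and Mina are $(1,0)$ if the counter tends to $+\infty$, and $(0,x)$ if it tends to $-\infty$. Otherwise they are fixed non-positive numbers. A player's payoff is her terminal payment minus the sum of her stakes. A strategy pair is a *Nash equilibrium* if, from every starting site, neither player can raise her mean payoff by changing to any other strategy.

For $\ell\ge2$, the game $\mathrm{Standard}_\ell(x)$ is played on $\{0,\dots,\ell\}$. It stops with payments $(1,0)$ at $\ell$ and $(0,x)$ at $0$.

### 2.2. The ABMN equations and the Mina margin map

This subsection recalls material from [H]. Let $a_i,b_i$ be Maxine's and Mina's stakes at $i$, and let $m_i,n_i$ be their mean payoffs from $i$. Put $u_i=m_i-m_{i-1}$ and $v_i=n_{i-1}-n_i$. For positive stakes, the ABMN equations [H, Definition 2.2] at site $i$ rearrange to

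$$u_i=a_i^2/b_i,\qquad u_{i+1}=2a_i+b_i,\qquad v_i=a_i+2b_i,\qquad v_{i+1}=b_i^2/a_i. \tag{2.1}$$

We use the following result [H, Theorem 2.6]. *The time-invariant Nash equilibria of $\mathrm{Standard}(x)$ are exactly the stakes of the positive solutions of (2.1) on $\mathbb Z$ with $(m_{-\infty},m_\infty,n_{-\infty},n_\infty)=(0,1,x,0)$.*

Set $\phi_i=v_i/u_i$, $\beta_i=b_i/a_i$, and

$$f(\beta)=\beta(2\beta+1),\quad g(\beta)=\frac{\beta^2}{\beta+2},\quad p(\beta)=\beta(\beta+2),\quad q(\beta)=\frac{\beta^2}{2\beta+1}.$$

Then (2.1) gives

$$\phi_i=f(\beta_i),\quad \phi_{i+1}=g(\beta_i),\quad u_{i+1}/u_i=p(\beta_i),\quad v_{i+1}/v_i=q(\beta_i).$$

The inverse of $f$ is $B(z)=(\sqrt{1+8z}-1)/4$. Put $s=g\circ B$. Up to scaling and additive constants, each $z>0$ determines exactly one positive solution with $\phi_0=z$. It has $\beta_i=\beta_i(z):=B(s^i(z))$. Translating the solution by one site replaces $z$ by $s(z)$.

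The Mina margin map is $\mathcal M(z)=\sum_i v_i\big/\sum_i u_i$, and $\lambda=\inf\mathcal M$. The time-invariant equilibria of $\mathrm{Standard}(x)$ correspond bijectively to the solutions of $\mathcal M(z)=x$.

### 2.3. The game on the integers

Define

$$L(z)=\lim_{i\to\infty}2^{-i}\log\frac2{\beta_i(z)},\qquad \theta(z)=\pi\log_2\frac{L(z)}{L(1/z)} .$$

By Lemma 3.1, $\theta$ is a decreasing bijection $(0,\infty)\to\mathbb R$, and $\theta\circ s=\theta+2\pi$. Define $F$ by $F(\theta(z))=\log\mathcal M(z)$, and set $R=9.6802\times10^{-5}$.

**Theorem 2.1.** *We have $F(\theta)=-R\sin\theta+\varepsilon(\theta)$, where $\varepsilon$ is odd and $2\pi$-periodic, and*

$$|\varepsilon|\le2\times10^{-7},\qquad|\varepsilon'|\le7\times10^{-7},\qquad|\varepsilon''|\le4\times10^{-6}.$$

Let $Q(x)$ be the number of time-invariant Nash equilibria of $\mathrm{Standard}(x)$, counted up to translation.

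**Theorem 2.2.**

1. *$|\lambda-0.9999032|<10^{-8}$.*
2. *$Q(x)=2$ for $x\in(\lambda,\lambda^{-1})$, $Q(x)=1$ for $x\in\{\lambda,\lambda^{-1}\}$, and $Q(x)=0$ otherwise.*

This proves Conjectures 2.5 and 2.11 of [H].

### 2.4. The game on a finite interval

**Theorem 2.3.** *Let $\ell\ge2$.*

1. *$\mathrm{Standard}_\ell(1)$ has exactly $\max\{2\ell-9,1\}$ time-invariant Nash equilibria.*
2. *If $\ell\le5$, or if $|x-1|\ge10^{-4}$, then $\mathrm{Standard}_\ell(x)$ has exactly one.*
3. *Suppose that $x\ge1+10^{-4}$ and that play starts at $\ell-3-j\ge1$, where $j\ge0$. At this equilibrium, the probability that Maxine wins even one turn is at most $4\cdot2^{-2^j}$.*

Part (1) is Conjecture 2.30 of [H], where the length is written as $j+k+2$.

### 2.5. Equilibria that depend on time

One may play two different time-invariant equilibria on the two parity classes of space-time. The resulting stakes have period two in time. Section 6.2.2 of [H] asks whether there are any other time-dependent equilibria, and reports simulations that found none.

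**Theorem 2.4.** *For every $x\in[\lambda,\lambda^{-1}]$, $\mathrm{Standard}(x)$ has a Nash equilibrium whose stakes are not invariant under a time shift by two.*

### 2.6. Structure of the article

Section 3 gathers basic tools. Section 4 proves Theorems 2.1 and 2.2. Sections 5 and 6 prove Theorems 2.3 and 2.4, and Section 7 records what remains open.

## 3. Basic tools

### 3.1. Role reversal and the coordinate $\theta$

We have $f(1/\beta)=1/g(\beta)$ and $p(1/\beta)=1/q(\beta)$. Hence $s^{-1}(z)=1/s(1/z)$, and replacing $z$ by $1/z$ exchanges $u_i$ with $v_{-i}$, up to scale. Put

$$P(z)=\sum_{k\ge0}\prod_{i=0}^kp(\beta_i(z)),\qquad S(z)=\sum_{k\ge0}\prod_{i=0}^kq(\beta_i(z)).$$

Since $s(z)<z$ and $s(z)\le z^2/2$, the terms decay doubly exponentially, locally uniformly in $z$. By role reversal,

$$Z(z):=\sum_{i\in\mathbb Z}\frac{u_i}{u_0}=1+P(z)+S(1/z),\qquad \mathcal M(z)=\frac{zZ(1/z)}{Z(z)}. \tag{3.1}$$

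Thus $\mathcal M(1/z)=1/\mathcal M(z)$. Translation gives $\mathcal M\circ s=\mathcal M$.

The relation $f(\beta_{i+1})=g(\beta_i)$ can be written as

$$2/\beta_{i+1}=(2/\beta_i)^2(1+\beta_i/2)(1+2\beta_{i+1}). \tag{3.2}$$

So the limit defining $L$ exists, and

$$L(z)=\log\frac2{\beta_0}+E(z),\qquad E(z)=\sum_{i\ge0}2^{-i-1}\big[\log(1+\beta_i/2)+\log(1+2\beta_{i+1})\big]. \tag{3.3}$$

Define

$$\chi(\beta)=\frac{(\beta+4)(2\beta+1)}{2(\beta+2)(4\beta+1)},\qquad \Pi(z)=\prod_{i\ge0}\chi(\beta_i(z)).$$

The function $\chi$ decreases from $1$ to $1/4$, with $\chi(1)=1/2$. Direct differentiation gives $zs'(z)/s(z)=2\chi(B(z))$.

**Lemma 3.1.** *We have $L>0$, $L\circ s=2L$ and $-zL'(z)=\Pi(z)$. The map $\theta$ is a decreasing $C^1$ bijection onto $\mathbb R$, with $\theta(1/z)=-\theta(z)$ and $\theta(s(z))=\theta(z)+2\pi$. In particular, $F$ is odd and $2\pi$-periodic.*

**Proof.** The definition gives $L\circ s=2L$. By (3.3), $L$ is positive near zero, and hence everywhere. Since $\phi_i/\beta_i\to1$, we also have $L=\lim2^{-i}\log(2/s^i(z))$. The derivatives of these approximations converge locally uniformly to $-\Pi(z)/z$. Finally, $L(1/s(z))=L(s^{-1}(1/z))=L(1/z)/2$. The assertions about $\theta$ and $F$ follow. ∎

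Since $s(3)=1/3$, we have $\theta(3)=-\pi$, $\theta(1)=0$ and $\theta(1/3)=\pi$.

### 3.2. Recognising equilibria

**Lemma 3.2.** *On $\mathbb Z$ or a finite trail, let $m(i,t)$ and $n(i,t)$ be bounded non-negative functions of site and time. Suppose that they attain the boundary data, uniformly in $t$. At each site of open play, suppose that*

$$M=m(i+1,t+1)-m(i-1,t+1),\qquad N=n(i-1,t+1)-n(i+1,t+1)$$

*are positive and that, with $\sigma=M/(M+N)$ and $\tau=1-\sigma$,*

$$m(i,t)=m(i-1,t+1)+\sigma^2M,\qquad n(i,t)=n(i+1,t+1)+\tau^2N.$$

*If one of the players almost surely wins under the stakes $a=\sigma\tau M$, $b=\sigma\tau N$, then these stakes form a Nash equilibrium.*

**Proof.** The concave function $a'\mapsto Ma'/(a'+b)-a'$ attains its maximum $\sigma^2M$ at $a'=a$. Let $X_t$ be the counter's location, and let Mina play $b$. Whatever Maxine plays, $m(X_t,t)$ minus her accumulated stakes is a supermartingale. Her terminal payment is at most $\liminf m(X_t,t)$. By Fatou's lemma and monotone convergence, her mean payoff is at most $m(X_0,0)$.

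When she plays $a$, the process is a martingale and $m(X_t,t)$ converges boundedly to her terminal payment, so equality holds. The argument for Mina is the same. ∎

The next fact is stated without proof in [H, Section 2.5].

**Lemma 3.3.** *The time-invariant Nash equilibria of $\mathrm{Standard}_\ell(x)$ are the stakes of the positive solutions of (2.1) at the sites $1,\dots,\ell-1$ with $(m_0,m_\ell,n_0,n_\ell)=(0,1,x,0)$.*

**Proof.** Such a solution gives an equilibrium by Lemma 3.2.

Conversely, consider a time-invariant equilibrium. Its mean payoffs are finite, because a player can always stake zero. Neither player gains by altering her first stake alone. This has three consequences at a site $i$.

- It is impossible that exactly one stake is positive, since halving it would be a gain.
- If both stakes are positive, the first-order conditions are $(a_i+b_i)^2=b_i(u_i+u_{i+1})=a_i(v_i+v_{i+1})$. With the one-step recursions for $m_i$ and $n_i$, they give (2.1). In particular $u_i,u_{i+1}>0$.
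- If both stakes vanish, then $u_i=u_{i+1}$. This value is at most zero, or Maxine would gain by a tiny stake.

Adjacent sites share an increment, so all sites are of the same kind. Since $\sum u_i=1$, all stakes are positive. ∎

## 4. The Mina margin map

### 4.1. Complex orbits

Square roots and logarithms take their principal values. We will use that $\operatorname{Re}\sqrt w\ge\sqrt{\operatorname{Re}w}$ when $\operatorname{Re}w\ge0$. Let

$$D=\{z\ne0:\operatorname{Re}z\ge0,\ |B(z)|\le1\},\qquad \Omega=\{z\in D:|z|\ge1\}.$$

On the closed right half-plane, $\operatorname{Re}B\ge0$. So $zB'/B=(2B+1)/(4B+1)$ has positive real part, and $|B|$ increases along rays. Also $|B|<|z|\le|B|(2|B|+1)$.

It follows that $\Omega$ is a curvilinear quadrilateral contained in $\{1\le|z|\le3\}$. Its sides are an *inner arc* $|z|=1$, an *outer arc* $|B(z)|=1$, and *top* and *bottom* segments of the imaginary axis. Moreover, $1/z\in D$ when $z\in\Omega$.

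If $|\beta|=r$ and $\operatorname{Re}\beta=y$, then

$$\operatorname{Re}f(\beta)=4y^2+y-2r^2,\qquad \operatorname{Re}g(\beta)=\frac{\operatorname{Re}f(\beta)-(1-r^2)y}{r^2+4y+4}. \tag{4.1}$$

**Lemma 4.1.** *For $z\in D$, every $\beta_i(z)$ with $i\ge0$ is defined and holomorphic near $z$, and*

$$\operatorname{Re}\beta_0\ge0.59|\beta_0|^2,\quad |\beta_1|\le0.35,\quad \operatorname{Re}\beta_i\ge-0.075,\quad|\beta_{i+1}|\le0.62|\beta_i|^2.$$

**Proof.** Let $r=|\beta_0|\le1$ and $y=\operatorname{Re}\beta_0\ge0$. If $y<0.59r^2$, then $4y^2+y<2r^2$, contrary to $\operatorname{Re}z\ge0$. So $y\ge0.59r^2$. Consequently $|\beta_0+2|^2$ and $|2\beta_0+1|^2$ are at least $7.36r^2$, and

$$|s(z)|\le0.369,\qquad|q(\beta_0)|\le0.369. \tag{4.2}$$

By (4.1) and $y\le r$,

$$\operatorname{Re}s(z)\ge-\frac{r(1-r^2)}{(r+2)^2}\ge-\frac1{16}.$$

The last step holds because $(r+2)^2-16r(1-r^2)=r^2+4(r+1)(2r-1)^2$. Hence $\operatorname{Re}(4\beta_1+1)\ge0.7$. Now

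$$0.369^2\ge|s(z)|^2=|\beta_1|^2\big(4|\beta_1|^2+\operatorname{Re}(4\beta_1+1)\big),$$

which forces $|\beta_1|\le0.35$.

Suppose that $|\beta_i|\le0.35$ and $\operatorname{Re}\beta_i\ge-0.075$. Then $|g(\beta_i)|\le0.35^2/1.925<0.0637$. So $\operatorname{Re}(4\beta_{i+1}+1)\ge0.7$, that is, $\operatorname{Re}\beta_{i+1}\ge-0.075$. Whenever this bound holds at both $i$ and $i+1$,

$$|\beta_{i+1}|=\frac{|\beta_i|^2}{|\beta_i+2|\,|2\beta_{i+1}+1|}\le\frac{|\beta_i|^2}{1.925\cdot0.85}\le0.62|\beta_i|^2.$$

Induction completes the proof. ∎

The series for $P$, $S$ and $E$ therefore converge uniformly on $D\cup s(D)$. We use (3.1) and (3.3) to extend $Z$, $\mathcal M$ and $L$.

**Lemma 4.2.** *The function $\mathcal M$ is continuous on $\Omega$ and holomorphic inside it, and $\big|\log|\mathcal M|\big|\le5.2$. On the inner and outer arcs, $|\mathcal M|=1$.*

**Proof.** Let $z\in D$ and $r=|\beta_0|$. Write $p_i=p(\beta_i)$ and $q_i=q(\beta_i)$. By Lemma 4.1, $|\beta_2|\le0.076$, and $|\beta_i|\le0.0036$ for $i\ge3$. We have

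$$|p_0p_1|=r^3\Big|\frac12+\frac{3}{2(2\beta_1+1)}\Big|\le2.265r^3,\qquad|p_2|\le0.158,\qquad|p_i|\le0.0073\quad(i\ge3).$$

Therefore $|1+P(z)-(1+\beta_0)^2|\le2.63r^3$. Next, $|q_1|\le0.145$, and $|q_i|\le0.007$ for $i\ge2$. With (4.2), this gives $|S(z)|\le0.43$.

Since $1+2.18r^2\le|1+\beta_0|^2\le4$, whenever $z$ and $1/z$ both lie in $D$ we have

$$0.12\le1+2.18r^2-2.63r^3-0.43\le|Z(z)|\le7.06.$$

As $\log(3\cdot7.06/0.12)<5.2$, the first assertions follow from (3.1).

On the inner arc, $1/z=\bar z$, so $|\mathcal M|=1$. On the outer arc, $\bar\beta_0=1/\beta_0$. Writing $w=s(z)$, we get $1/z=\bar w$ and $q_0=1/\bar p_0$. Hence

$$Z(z)=p_0(1+P(w))+\overline{1+S(w)},\qquad Z(1/z)=\overline{1+P(w)}+q_0(1+S(w))=q_0\overline{Z(z)}.$$

Thus $|\mathcal M(z)|=|zq_0|=|\beta_0|^3=1$. ∎

**Lemma 4.3.** *The function $\theta$ extends continuously to $\Omega$ and holomorphically inside it. We have $\operatorname{Re}\theta=0$ on the inner arc and $\operatorname{Re}\theta=-\pi$ on the outer arc. Further, $\operatorname{Im}\theta\le-3.35$ on the top and $\operatorname{Im}\theta\ge3.35$ on the bottom.*

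**Proof.** Let $z\in\Omega$, and let $w$ be either $s(z)$ or $1/\bar z$. Write $B(w)=re^{\mathrm i\alpha}$. Then $r\le0.6$. In the first case this is Lemma 4.1. In the second it follows from $1\ge|w|^2\ge r^2(1+6.36r^2)$.

When $\operatorname{Re}\beta\ge-0.075$, integration along a segment gives $|\log(1+\beta/2)|\le0.52|\beta|$ and $|\log(1+2\beta)|\le2.36|\beta|$. By Lemma 4.1, $|\beta_i(w)|/r$ is at most $0.372$ for $i=1$, at most $0.052$ for $i=2$, and at most $0.002$ thereafter. Hence

$$|E(w)|\le0.26r+2.62\sum_{i\ge1}2^{-i}|\beta_i(w)|\le0.8r. \tag{4.3}$$

In particular, $\operatorname{Re}L(w)>0$.

Since $\arg s(z)=2\arg\beta_0-\arg(\beta_0+2)$ lies in $(-\pi,\pi)$, the value $\beta_1(z)$ avoids $(-\infty,0]$. So the logarithm of (3.2) with $i=0$ persists from real $z$ to all of $\Omega$. It gives $L(s(z))=2L(z)$. Both $L(z)$ and $L(1/z)$ thus have positive real part, and

$$\theta(z)=\frac{\pi}{\log2}\big(\log L(z)-\log L(1/z)\big)$$

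is the required extension. On the inner arc, $L(1/z)=\overline{L(z)}$. On the outer arc, $L(1/z)=\overline{L(s(z))}=2\overline{L(z)}$. This gives the real parts.

Now let $z$ lie on the top. For both choices of $w$, we have $\operatorname{Re}w\le0<\operatorname{Im}w$, using (4.1). Also $|w|\ge0.1$, because $|B(z)|\ge1/2$ and $|z|\le3$. Hence $r\ge0.085$. The first identity in (4.1) gives

$$\cos\alpha\le\frac{4r}{1+\sqrt{1+32r^2}}.$$

The right side increases with $r$, and $h(r)=0.362\log(2/r)+0.8r$ is convex. Evaluation at endpoints therefore yields the following bounds.

| range of $r$ | lower bound on $\alpha$ | lower bound on $0.932\,\alpha$ | upper bound on $h(r)$ |
|---|---|---|---|
| $[0.085,0.15]$ | 1.308 | 1.219 | 1.212 |
| $[0.15,0.3]$ | 1.154 | 1.075 | 1.058 |
| $[0.3,0.6]$ | 1.013 | 0.944 | 0.927 |

Since $\sin0.37<0.362$ and $\cos0.37>0.932$, the estimate (4.3) shows that

$$\operatorname{Im}\big(e^{0.37\mathrm i}L(w)\big)\le h(r)-0.932\alpha<0.$$

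Thus $\arg L(z)<-0.37$ and $\arg L(1/z)>0.37$. So $\operatorname{Im}\theta(z)<-0.74\pi/\log2<-3.35$. Conjugation handles the bottom. ∎

### 4.2. Decay of the Fourier coefficients

**Proposition 4.4.** *We have $F(\theta)=\sum_{k\ge1}c_k\sin k\theta$, where $|c_k|\le13.3\,e^{-3.35k}$.*

**Proof.** Let $Y=3.35$, and let $\mathcal R$ be the rectangle $\{-\pi<\operatorname{Re}w<0,\ |\operatorname{Im}w|<Y\}$. By Lemma 4.3, the curve $\theta(\partial\Omega)$ winds once around each point of $\mathcal R$. It does not wind around points with $|\operatorname{Im}w|<Y$ and $\operatorname{Re}w\notin[-\pi,0]$.

By the argument principle, $\theta$ has a holomorphic inverse $\zeta:\mathcal R\to\Omega$. By the open mapping theorem, no interior point of $\Omega$ is sent to an open vertical side of $\mathcal R$. So, as $w$ approaches such a side, $\zeta(w)$ accumulates only on the inner or outer arc.

By Lemma 4.2, $H=\log|\mathcal M\circ\zeta|$ is harmonic, is bounded in absolute value by $5.2$, and vanishes on the vertical sides. It extends across them by reflection. It is even in $\operatorname{Im}w$ and equals $F$ on $(-\pi,0)$. The function

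$$c_k(\eta)=\frac2\pi\int_{-\pi}^0H(\xi+\mathrm i\eta)\sin k\xi\,d\xi$$

is therefore even and satisfies $c_k''=k^2c_k$. Hence it equals $c_k(0)\cosh k\eta$. It is also bounded by $5.2\cdot4/\pi$. Letting $\eta\uparrow Y$ gives $|c_k(0)|\le(41.6/\pi)e^{-kY}$, as required. ∎

### 4.3. Five values of the map

For $z\le3$ we have $\beta_4(z)<4\times10^{-8}$. Four terms of each series then give $P$ and $S$ to within $10^{-11}$, and $L$ to within $10^{-8}$. Table 1 results from iterating $\beta_{i+1}=B(g(\beta_i))$. Its entries are accurate to two units in the last place. The last three rows are needed only in Section 5.

**Table 1.**

| $z$ | $\beta_0$ | $\beta_1$ | $\beta_2$ | $\beta_3$ | $P$ | $S$ | $L$ |
|---|---|---|---|---|---|---|---|
| .84 | .444622199 | .070832395 | .002411180 | .000002903 | 1.247136647 | .105098991 | 1.680348 |
| 1/.84 | .561010540 | .102061073 | .004907196 | .000012011 | 1.748025764 | .149600559 | 1.502860 |
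| .70 | .392261629 | .057668285 | .001611023 | .000001297 | 1.050103227 | .086481351 | 1.781109 |
| 1/.70 | .631354477 | .121809186 | .006897687 | .000023706 | 2.096638769 | .178266168 | 1.417866 |
| .58 | .343717104 | .046148379 | .001038663 | .000000539 | .881801391 | .070148981 | 1.890807 |
| 1/.58 | .711545093 | .144790318 | .009590535 | .000045766 | 2.540096439 | .212343659 | 1.335642 |
| .48 | .300000000 | .036470273 | .000652280 | .000000213 | .741313609 | .056319731 | 2.007087 |
| 1/.48 | .800793351 | .170689983 | .013079866 | .000084971 | 3.095753767 | .251846629 | 1.258296 |
| .40 | .262347538 | .028767361 | .000407581 | .000000083 | .628188809 | .045176305 | 2.124630 |
| 1/.40 | .895643924 | .198346541 | .017297477 | .000148275 | 3.763777733 | .295483650 | 1.188704 |
| 1 | .500000000 | .085410197 | .003473929 | .000006024 | 1.474193724 | .125778833 | 1.589123 |
| 1/3 | .228713554 | .022461823 | .000249341 | .000000031 | .532904970 | .035909272 | 2.247475 |
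| 3 | 1.000000000 | .228713554 | .022461823 | .000249341 | 4.598714910 | .345303091 | 1.123738 |

The values of $P$ and $S$ at $.58$ and $1/.58$ agree with the bounds proved in [H, Section 5.3].

Formula (3.1) now gives Table 2, in which $\theta_j=\theta(z_j)$. The errors are below $2\times10^{-5}$ in $\theta_j$ and below $4\times10^{-9}$ in $F(\theta_j)$.

**Table 2.**

| $j$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $z_j$ | .84 | .70 | .58 | .48 | .40 |
| $\theta_j$ | 0.50595 | 1.03376 | 1.57541 | 2.11628 | 2.63210 |
| $-10^5F(\theta_j)$ | 4.6903 | 8.3163 | 9.6801 | 8.2766 | 4.7225 |
| $10^5R\sin\theta_j$ | 4.6914 | 8.3175 | 9.6801 | 8.2754 | 4.7214 |

In particular,

$$|\theta_j-j\pi/6|\le0.022,\qquad|\varepsilon(\theta_j)|\le1.8\times10^{-8}. \tag{4.4}$$

**Proof of Theorem 2.1.** Write $\varepsilon=G+\sum_{k\ge6}c_k\sin k\theta$, where $G=\sum_{k=1}^5\gamma_k\sin k\theta$. By Proposition 4.4, the sums $\sum_{k\ge6}k^d|c_k|$ for $d=0,1,2$ are at most

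$$2.6\times10^{-8},\qquad1.6\times10^{-7},\qquad9.4\times10^{-7}. \tag{4.5}$$

Hence $|G(\theta_j)|\le4.4\times10^{-8}$.

Let $\|\gamma\|$ be the Euclidean norm. By the Cauchy–Schwarz inequality,

$$|G|\le\sqrt5\,\|\gamma\|,\qquad|G'|\le\sqrt{55}\,\|\gamma\|,\qquad|G''|\le\sqrt{979}\,\|\gamma\|. \tag{4.6}$$

Discrete orthogonality of sines gives $\sum_{j=1}^5G(j\pi/6)^2=3\|\gamma\|^2$. With (4.4), this yields

$$\|\gamma\|\le\sqrt{5/3}\,\big(4.4\times10^{-8}+0.022\sqrt{55}\,\|\gamma\|\big).$$

So $\|\gamma\|\le7.2\times10^{-8}$. Adding (4.5) and (4.6) gives the three bounds. ∎

**Proof of Theorem 2.2(2).** By Theorem 2.1, $F'$ can vanish only within $0.01$ of $\pi/2+\pi\mathbb Z$. On each of these intervals, $F'$ changes sign and $|F''|\ge9.2\times10^{-5}$. So each period contains one minimum and one maximum, and $F$ is strictly monotone between them. Since $F$ is odd, the extreme values are $\pm\log\lambda$. Finally, $Q(x)$ is the number of solutions of $F(\theta)=\log x$ modulo $2\pi$.

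**(1).** We have $|F'(\theta_3)|\le0.0047R+7\times10^{-7}<1.2\times10^{-6}$. The lower bound on $F''$ near $\pi/2$ gives

$$0\le F(\theta_3)-\log\lambda\le\frac{(1.2\times10^{-6})^2}{2\cdot9.2\times10^{-5}}<8\times10^{-9}.$$

By Table 2, $e^{F(\theta_3)}$ is within $5\times10^{-9}$ of $0.9999032037$. The result follows. ∎

## 5. The finite trail

Let $\phi(t)$ be the solution of $\theta(\phi(t))=2\pi t$. Extend a positive solution on $\{0,\dots,\ell\}$ to $\mathbb Z$, and label it by the real number $t$ for which $\phi_{\ell+1}=\phi(t)$. Define

$$F_\ell(t)=\log\Big(\sum_{i=1}^\ell v_i\Big/\sum_{i=1}^\ell u_i\Big).$$

By Lemma 3.3, our task is to count the solutions of $F_\ell(t)=\log x$.

### 5.1. The boundary terms

For the solution on $\mathbb Z$ with $\phi_0=\phi(t)$, set

$$\mu(t)=\frac{\sum_{i\ge0}u_i}{\sum_{i\in\mathbb Z}u_i},\qquad\nu(t)=\frac{\sum_{i\ge0}v_i}{\sum_{i\in\mathbb Z}v_i}.$$

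Role reversal gives $1-\mu(t)=\nu(1-t)$. Writing $t^*=\ell+1-t$, we obtain

$$F_\ell(t)=F(2\pi t)+W(t),\qquad W(t)=\log\frac{1-\mu(t^*)-\nu(t)}{1-\mu(t)-\nu(t^*)}. \tag{5.1}$$

In particular, $F_\ell(t^*)=-F_\ell(t)$.

Put $t_j=\theta_j/2\pi$. Summing tails of the series in Table 1 gives

$$\begin{gathered}
\nu(\tfrac12)<0.184,\quad\nu(\tfrac32)<0.0064,\quad\mu(\tfrac32)<0.284,\quad0.0123<\mu(\tfrac52)<0.0124,\\
\mu(3)>5.9\times10^{-4},\quad7.5\times10^{-5}<\mu(3+t_3)<7.6\times10^{-5},\quad\mu(3+t_4)<3.4\times10^{-5},\\
\mu(3+t_5)<1.5\times10^{-5},\quad\mu(\tfrac72)<6.2\times10^{-6},\quad\mu(4-t_5)<2.5\times10^{-6}.
\end{gathered}\tag{5.2}$$

For example, $\mu(3+t_3)=p_0p_1p_2(1+p_3+\cdots)/Z$, evaluated at $z=0.58$. Because $\beta_i$ decreases in $i$, more distant tails are controlled by

$$\mu(t+1)\le p(B(\phi(t)))\,\mu(t),\qquad\nu(t+1)\le q(B(\phi(t)))\,\nu(t). \tag{5.3}$$

**Lemma 5.1.** *The functions $\mu$ and $\nu$ are decreasing. If $J\ge2$ is an integer and $|t-J|\le1/2$, then at $t$ we have*

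$$1.42\,\mu(1-\mu)\le|\mu'|\le2^{J+1}\mu,\qquad|\nu'|\le2^{J+2}\nu.$$

**Proof.** We first bound the even function $\kappa=-\phi'/\phi$. By Lemma 3.1, with $z=\phi(t)$,

$$\frac{2\log2}{\kappa(t)}=\frac{\Pi(z)}{L(z)}+\frac{\Pi(1/z)}{L(1/z)}.$$

Both $\Pi$ and $L$ are decreasing. At $z=1/3,\ .58,\ 1,\ 1/.58,\ 3$, the values of $\Pi$ to four places are $.6881,\ .5989,\ .5089,\ .4228,\ .3440$. Endpoint bounds on $[1/3,.58]$ and $[.58,1]$ place the right side in $[0.52,0.76]$. So $1.8\le\kappa\le2.7$ on $[-1/2,1/2]$.

Next, $\kappa(t+1)=2\chi(B(\phi(t)))\kappa(t)$. The multiplier lies in $[1,2]$ for $t\ge-1/2$, and is at most $1.45$ for $|t|\le1/2$. Thus $\kappa\ge1.8$ everywhere, and

$$\kappa(t_0+i)\le2^{|i|+1}\qquad\text{for }|t_0|\le\tfrac12\text{ and }i\in\mathbb Z\setminus\{0\}.$$

Let $\delta_j=-\frac{d}{dt}\log(u_j/u_{j-1})$. Regard the normalised $u_i$ as the law of a random integer $I$. Differentiating $\mu=\mathbb P(I\ge0)$ gives $-\mu'=\sum_j\delta_j\operatorname{Cov}(\mathbf 1_{I\ge j},\mathbf 1_{I\ge0})$; the doubly exponential decay justifies working term by term. That is,

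$$-\mu'(t)=\sum_{j\le0}\delta_j\,\mu(t)\big(1-\mu(t+j)\big)+\sum_{j\ge1}\delta_j\,\mu(t+j)\big(1-\mu(t)\big). \tag{5.4}$$

With $\beta=\beta_{j-1}$, we have

$$\frac{\delta_j}{\kappa(t+j-1)}=\frac{4\beta^2+6\beta+2}{4\beta^2+9\beta+2}\in[0.79,1].$$

So $\mu$ is decreasing, and the term $j=0$ gives the lower bound.

For the upper bound, write $t=J+t_0$, and divide (5.4) by $\mu(t)$. Split the sum according to the argument $t_0+i$ of $\kappa$, and use (5.2) and (5.3).

- The terms with $0\le i<J$ contribute at most $2.7+\sum_{i=1}^{J-1}2^{i+1}=2^{J+1}-1.3$.
- Those with $i<0$ contribute at most $\sum_{k\ge1}2^{k+1}\nu(k-\frac12)<0.8$.
- Those with $i\ge J$ contribute less than $0.4$. The bound from (5.3) is largest for $J=2$, where its first term is at most $8\cdot0.046$ and the rest sum to less than $0.001$.

The total is less than $2^{J+1}$.

Formula (5.4) also holds for $\nu$, with $\delta_j$ replaced by

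$$\kappa(t+j)\,\frac{2\beta^2+6\beta+4}{2\beta^2+9\beta+4}\in\big(0,\kappa(t+j)\big].$$

The same splitting, now into $0\le i\le J$, $i<0$ and $i>J$, gives

$$|\nu'|/\nu\le(2^{J+2}-1.3)+\sum_{k\ge1}2^{k+1}\mu(k+\tfrac12)+0.01.$$

The middle sum is less than $1.25$, which completes the proof. ∎

### 5.2. Monotonicity near the boundary

**Lemma 5.2.** *The function $F_\ell$ is strictly decreasing for $t\le\min\{3+t_3,(\ell+1)/2\}$, and it tends to $+\infty$ as $t\to-\infty$.*

**Proof.** The limit follows from $F_\ell(t)\ge\log\phi(t-1)$.

*The range $t\le3/2$.* Here $\beta:=\beta_{\ell-1}$ is at least $1$, and it decreases in $t$. Scale the solution so that $u_{\ell-1}+u_\ell=1$. Then $u_{\ell-1}=(1+\beta)^{-2}$ and $v_{\ell-1}+v_\ell=\beta$. Put $w_j=u_{\ell-1-j}/u_{\ell-1}$. By (2.1),

$$\sum_{i=1}^\ell u_i=1+\frac1{(1+\beta)^2}\sum_{j=1}^{\ell-2}w_j,\qquad
\sum_{i=1}^\ell v_i=\beta+\frac1{(1+\beta)^2}\sum_{j=0}^{\ell-3}\frac{2\beta_{\ell-2-j}+1}{\beta_{\ell-2-j}+2}\,w_j .$$

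The fractions in the last sum increase with $\beta$ and are less than $2$. Also $w_j\le q(B(1/3))^j\le0.036^j$.

We have $d\log\phi_{\ell-1}/d\log\beta\le2$, and each backward step of the orbit multiplies this derivative by at most $2$. Since $0<d\log p(\beta_i)/d\log\phi_i\le1$, it follows that $0\le-d\log w_j/d\log\beta\le2^{j+2}$. Hence $\sum u_i$ is non-increasing in $\beta$, while

$$\frac d{d\beta}\sum_{i=1}^\ell v_i\ge1-\frac12\sum_{j\ge0}0.036^j-\frac12\sum_{j\ge1}2^{j+2}\,0.036^j>0.$$

*The range $3/2\le t\le t^*$.* Both the numerator and the denominator in (5.1) lie in $[0.7,1]$. Therefore

$$-W'(t)\ge\psi(t)+\psi(t^*),\qquad\text{where }\psi=|\mu'|-|\nu'|/0.7.$$

Since $\phi_i$ decreases in $i$, Theorem 2.1 gives $\nu\le1.001\,\phi\mu$. We have $\phi(3/2)<0.0235$, $\phi(5/2)<2.5\times10^{-4}$ and $\phi(t+1)\le\phi(t)^2/2$. So Lemma 5.1 yields $|\nu'|\le0.38\mu$ on $[3/2,5/2]$, and $|\nu'|\le0.01\mu$ on $[5/2,\infty)$. On these two intervals, respectively, $\psi\ge0.47\mu$ and $\psi\ge1.38\mu$. In particular,

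$$W'(t)<0\qquad\text{whenever }t,t^*\ge3/2. \tag{5.5}$$

On $[3/2,3]$, (5.2) gives $\psi>8\times10^{-4}$, whereas $2\pi|F'|<6.2\times10^{-4}$ everywhere. On $[3,3+t_3]$, we have $\psi>10^{-4}$, whereas $2\pi F'(2\pi t)<10^{-5}$. In both cases $F_\ell'(t)<0$. ∎

### 5.3. Counting the crossings

**Proof of Theorem 2.3(1,2).** Suppose first that $\ell\le5$, so that $(\ell+1)/2\le3$. By Lemma 5.2 and $F_\ell(t^*)=-F_\ell(t)$, the function $F_\ell$ is a decreasing bijection of $\mathbb R$. There is then one equilibrium for every $x$.

Now let $\ell\ge6$. The function $W$ vanishes at $t=t^*$. By (5.1), (5.5) and $\nu\le1.001\phi\mu$,

$$0\le W(t)\le1.001\,\mu(t)\qquad\text{for }3+t_3\le t\le t^*. \tag{5.6}$$

We apply Theorem 2.1, Table 2 and (5.2) on three ranges.

*The range $[3+t_3,3+t_5]$.* On $[3+t_3,3+t_4]$, we have $F(2\pi t)<-8.2\times10^{-5}$ and $W<7.7\times10^{-5}$. On $[3+t_4,3+t_5]$, we have $F(2\pi t)<-4.6\times10^{-5}$ and $W<3.5\times10^{-5}$. So $F_\ell<0$ on this range.

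*The range $(-\infty,3+t_3]$.* By the preceding case and Lemma 5.2, $F_\ell$ has exactly one zero here.

*The range in which $t,t^*\ge3+t_5$.* With $\delta=1/2-t_5$, this is the interval $[7/2-\delta,\ \ell-5/2+\delta]$. Here $|W|<1.6\times10^{-5}$. Lemma 5.1, (5.2) and (5.3) give $|\mu'|\le2.4\times10^{-4}$ on $[3+t_5,\infty)$. By (5.1) and (5.5),

$$|W'(t)|\le1.001\big(|\mu'(t)|+|\mu'(t^*)|\big)<4.9\times10^{-4}.$$

If $t$ is at distance at least $\delta$ from $\frac12\mathbb Z$, then $R|\sin2\pi t|>4.7\times10^{-5}$. So $F_\ell(t)$ has the sign of $-\sin2\pi t$. If the distance is at most $\delta$, then

$$2\pi|F'(2\pi t)|\ge2\pi\big(R\cos2\pi\delta-7\times10^{-7}\big)>5.2\times10^{-4},$$

so $F_\ell'(t)\ne0$. Thus there is exactly one zero within $\delta$ of each of the $2\ell-11$ points $7/2,4,\dots,\ell-5/2$, and there is no other zero in this range.

Reflection $t\mapsto t^*$ covers the rest of the line. The total number of zeros is $(2\ell-11)+2=2\ell-9$, which proves (1).

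For (2), we claim that $|F_\ell|<9.96\times10^{-5}$ whenever $t,t^*\ge3+t_3$. By symmetry we may take $t\le t^*$. Then $F_\ell\ge-R-2\times10^{-7}$ by (5.6). For the upper bound, we have:

- $F_\ell<0$ for $t\le3+t_5$;
- $F_\ell<4.8\times10^{-5}+1.6\times10^{-5}$ for $3+t_5\le t\le4-t_5$;
- $F_\ell<R+2\times10^{-7}+2.51\times10^{-6}$ for $t\ge4-t_5$.

This proves the claim. If $|x-1|\ge10^{-4}$, then $|\log x|>9.99\times10^{-5}$. The claim, Lemma 5.2 and reflection show that $F_\ell(t)=\log x$ has exactly one solution.

**(3).** When $x\ge1+10^{-4}$, this solution has $t<3+t_3<7/2$. So $\phi_{\ell-3}=\phi(t-4)>3$ and $\beta_{\ell-3}>1$. Since $\beta_{i-1}>g(\beta_{i-1})=f(\beta_i)>2\beta_i^2$, we get $2\beta_{\ell-3-k}\ge2^{2^k}$ for $k\ge0$.

Maxine wins a turn at $i$ with probability $1/(1+\beta_i)$. Summing over the possible sites of her first win bounds the probability in question by $\sum_{k\ge j}2\cdot2^{-2^k}\le4\cdot2^{-2^j}$. ∎

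## 6. Time-dependent equilibria

### 6.1. Backward induction as a map

A *state* is a summable sequence $\xi=(M_i,N_i)$ in $[0,\infty)^2$, indexed by either the even or the odd integers. Put $\sigma_i=M_i/(M_i+N_i)$ and $\tau_i=1-\sigma_i$. Define a state of the opposite parity by

$$(\Gamma\xi)_i=\big((1-\sigma_{i-1}^2)M_{i-1},\ \tau_{i-1}^2N_{i-1}\big)+\big(\sigma_{i+1}^2M_{i+1},\ (1-\tau_{i+1}^2)N_{i+1}\big),$$

where a site with $M_i=N_i=0$ contributes zero. This is the dynamic ABMN system of [H, Section 6.2.2], written in terms of increments. The map $\Gamma$ is continuous in $\ell^1$ and preserves $\sum M_i$ and $\sum N_i$. If both entries of $\xi$ are positive at $i$, then both entries of $\Gamma\xi$ are positive at $i\pm1$.

Suppose that $\xi^{(t)}=\Gamma\xi^{(t+1)}$ for all $t\ge0$, where $\xi^{(t)}$ has the parity of $t$. Suppose also that $M_0,N_0>0$ at all even times. Then all entries are positive. Using the entries of $\xi^{(t)}$, set

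$$m(i,t)=\sum_{j<i}M_j+\sigma_i^2M_i,\qquad n(i,t)=\sum_{j>i}N_j+\tau_i^2N_i. \tag{6.1}$$

Substitution shows that these functions satisfy the recursions of Lemma 3.2 for $i+t$ even.

Let $T=\Gamma^2$ act on even states. By (6.1), its fixed points with $M_0,N_0>0$ and $\sum M_i=1$ are those given by positive ABMN solutions. They form a continuous curve $\xi(\theta)$, on which $\sum N_i=e^{F(\theta)}$. The parameter $\theta$ is recovered continuously from $N_0/M_0=\beta_0$.

Say that a state is *small at* $i>0$ if $M_i\le4^{-i}$ and $N_i\le4^{-i}M_i$. Smallness at $-i$ is defined by exchanging the roles of $M$ and $N$.

**Lemma 6.1.** *If $|i|\ge3$ and $\xi$ is small at $i\pm1$, then $\Gamma\xi$ is small at $i$.*

**Proof.** By symmetry take $i\ge3$, and put $\epsilon=4^{-i}$. The new value of $M_i$ is at most $2N_{i-1}+M_{i+1}\le32\epsilon^2+\epsilon/4\le\epsilon$. In the two summands defining $(\Gamma\xi)_i$, the ratio of the second entry to the first is at most $g(4\epsilon)$ and $f(\epsilon/4)$, respectively. Both are at most $\epsilon$. ∎

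Choose an even $I\ge6$ such that each $\xi(\theta)$ with $\theta\in[-\pi,2\pi]$ is small, with strict inequalities, at every $|i|\ge I-2$. This is possible by doubly exponential decay. Let $C$ be the set of even states that satisfy $\sum M_i=1$ and $\sum N_i\le2$, and that are small at every $|i|\ge I$. It is a compact convex subset of $\ell^1$. By Lemma 6.1, $T$ maps a neighbourhood in $C$ of each of these points $\xi(\theta)$ into $C$.

### 6.2. An index argument

We use the fixed point index for locally defined continuous maps of a compact convex set, with its usual additivity and homotopy invariance. We also need the mod $p$ theorem of Zabreiko–Krasnosel'skii and Steinlein [ZK, St] (see also [MN, Section 5]), in the following form. *If $k$ is prime, and $\xi$ is fixed by $T$ and isolated among the fixed points of $T^k$, then the indices of $T$ and $T^k$ at $\xi$ are congruent modulo $k$.*

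**Proof of Theorem 2.4.** Let $T_y$ be the map that applies $T$ and then alters $N_0$ so that $\sum N_i=y$. For $y$ near $e^{F(\theta)}$, it maps a neighbourhood of $\xi(\theta)$ into $C$. Its fixed points there are the nearby $\xi(\theta')$ with $e^{F(\theta')}=y$. These are isolated by Theorem 2.2.

*Step 1: a fixed point whose index is not one.* Let $\iota(\theta)$ be the index of $T_y$ at $\xi(\theta)$, where $y=e^{F(\theta)}$. Vary $y$ and apply homotopy invariance. This shows that $\iota$ is constant on each open interval on which $F$ is monotone.

At an extremum of $F$, moving $y$ in one direction removes all nearby fixed points, so $\iota=0$ there. Moving $y$ in the other direction shows that the indices on the two adjacent branches sum to zero. Hence, for each $x\in[\lambda,\lambda^{-1}]$, the map $T_x$ has a fixed point $\xi=\xi(\theta)$ of index at most zero.

*Step 2: a non-constant backward orbit.* Let $K$ be a small closed ball about $\xi$ in $C$ that contains no other fixed point of $T_x$. We claim that $K$ contains a non-constant sequence $(\xi_k)_{k\ge0}$ with $T_x\xi_{k+1}=\xi_k$.

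Suppose not. Define decreasing compact sets by $K_0=K$ and $K_{k+1}=K\cap T_x(K_k)$. By compactness, each point of $\bigcap K_k$ has a preimage in $\bigcap K_k$. The intersection is therefore $\{\xi\}$, and the diameters of the $K_k$ tend to zero.

Choose $k_0$ with $T_x(K_{k_0})\subset K$. Then choose a closed ball $K'$ about $\xi$ with $T_x^k(K')\subset K$ for all $k\le k_0$. By induction, $T_x^k(K')\subset K_k$ for every $k$. For large $k$, the map $T_x^k$ thus sends the convex set $K'$ into its interior in $C$, and $\xi$ is its only fixed point there. Its index is one, by the linear homotopy to a constant map.

By the mod $p$ theorem, $\iota(\theta)$ is congruent to one modulo every large prime. So $\iota(\theta)=1$, contrary to Step 1.

*Step 3: the equilibrium.* Each $\xi_k$ lies in the image of $T_x$, so it has $\sum N_i=x$. Hence $T\xi_{k+1}=\xi_k$. Put $\xi^{(2k)}=\xi_k$ and $\xi^{(2k+1)}=\Gamma\xi_{k+1}$. Define $m$ and $n$ by (6.1) when $i+t$ is even, and by the time-invariant solution $\xi$ when $i+t$ is odd.

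Smallness shows that the boundary data are attained uniformly in time. It also shows that, at a site with $|i|\ge I$, the counter steps towards the origin with probability at most $4^{-|i|}$. Since $K$ is small, both steps have probability bounded away from zero at the other sites.

So from any site and time, there is a uniformly positive chance that all later steps have the same direction. By Lévy's zero-one law, one of the players almost surely wins. Lemma 3.2 now gives a Nash equilibrium.

The stakes determine the state, through $M=(a+b)^2/b$ and $N=(a+b)^2/a$. Since $(\xi_k)$ is not constant, the stakes are not invariant under a time shift by two. ∎

## 7. Prospects

Theorem 2.4 shows that time-invariance cannot be dropped from the count in Theorem 2.2. We have not determined whether it can be dropped from the existence criterion: a time-dependent equilibrium with $x\notin[\lambda,\lambda^{-1}]$ is not excluded here. The method of Section 4 may also apply to the two-parameter games of [H2], which we have not treated.
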